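\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\aff}{\mathbb{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{problem}[thm]{Problem}
\numberwithin{equation}{section}

\title{Analytic compactifications of $\cc^2$ with any number of curves at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Mondal's theorems on rigidity, automorphisms and moduli of normal compactifications of $\cc^2$ from one irreducible curve at infinity to any number of them. To each curve at infinity we attach a non-negative integer, its \emph{toric defect}. We show that every cylinder of the surface lies inside $\cc^2$ if and only if all the defects are at least two; this criterion holds in every characteristic. The surface then contains a single copy of $\cc^2$, and no valuation of smaller defect can be admitted in this conclusion. We also give a normal form for all compactifications. It determines their moduli and automorphism groups as pairs, and as surfaces when the defects are at least two.
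\end{abstract}

\maketitle

\section{Introduction}

By a \emph{compactification} of $X=\cc^2$ we mean a compact normal analytic surface $\bar X$ in which $X$ is the complement of a curve. The irreducible components of this curve are the \emph{curves at infinity}. The smooth compactifications were described by Kodaira \cite{Kod} and Morrow \cite{Mor}. Work on the singular ones has concentrated on the \emph{primitive} case, in which there is one curve at infinity; see e.g.\ \cite{KT,M1,Saw}. Mondal \cite{M2} classified the primitive compactifications. He found a normal form for the valuation at infinity, proved that $X$ is the only \emph{plane} (Zariski open copy of $\cc^2$) in $\bar X$ unless $\bar X\cong\pp^2(1,1,q)$, and deduced the automorphism groups and moduli. In this article the number of curves at infinity is arbitrary.

The main difficulty is the rigidity of the plane. In the primitive case a second plane meets $X$ in the complement of an embedded line, to which the Abhyankar--Moh--Suzuki theorem applies. In general this complement is a reducible curve. Moreover, every smooth projective rational surface is a compactification, so some condition is needed. We show that one can test the curves at infinity one at a time. For each system of coordinates $(x,y)$ on $X$ and each Laurent polynomial $P(y)$, consider the logarithmic form
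\[
\frac{dx\wedge dy}{(x-P(y))\,y}.
\]
The \emph{toric defect} of a curve at infinity is one plus the least order of these forms along it. The curve is \emph{almost toric} if its defect is $0$ or $1$, that is, if one of the forms does not vanish along it. Such curves are exceptional: their valuations are monomial, or one weighted blow-up away from monomial, and have at most one Puiseux pair in suitable coordinates. Recall that a \emph{cylinder} is an open subset isomorphic to $\aff^1\times Z$ for a smooth curve $Z$. We prove the following.

\begin{itemize}
\item Every cylinder of $\bar X$ is contained in $X$ if and only if no curve at infinity is almost toric (Theorem \ref{rigid}). In this case $X$ is the only plane in $\bar X$. The theorem holds over any algebraically closed field, and gives Mondal's rigidity theorem in every characteristic (Corollary \ref{primitive}).

\item The condition is optimal for planes too: \emph{every} almost toric valuation at infinity is the only almost toric curve of some compactification with two planes (Theorem \ref{optimal}).

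\item Every pair $(\bar X,X)$ other than $(\pp^2,X)$, with numbered curves at infinity, has a normal form, unique up to an explicit action of $(\cc^*)^2$. This gives the moduli and automorphism groups of all pairs, and of all surfaces without almost toric curves (Theorem \ref{moduli}). The automorphism group of a non-projective pair is finite (Theorem \ref{finite}).
\end{itemize}

Apart from \cite{M2}, the closest work we know is that of Blanc, Furter and Hemmig \cite{BFH} on open embeddings into $\aff^2$ of the complement of an \emph{irreducible} curve, over any field. Our proof of rigidity is an argument of Noether--Fano type. The use of adjunction on the general fibre of a cylinder comes from \cite{KPZ}; see also \cite[Section 2.1]{CPPZ}. Minimizing the degree over all rulings goes back to Castelnuovo. The change of torus in Lemma \ref{cylinder} is a cluster mutation in the sense of \cite{GHK}. The main new ingredient is Proposition \ref{estimate}, a lower bound for log discrepancies at all valuations at infinity at once.

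One question is not settled here. A surface with an almost toric curve has cylinders that leave $X$, but it need not have a second plane, as $\pp^2(1,2,3)$ shows. We do not decide when it does, and for such surfaces we compute only the automorphisms that preserve $X$.

\begin{problem}
Describe the planes in a compactification that has almost toric curves at infinity.
\end{problem}

\subsection{Organization}
Section \ref{sec-pre} introduces the toric defect, and Section \ref{sec-toric} shows how to compute it. Section \ref{sec-rigid} contains the rigidity theorem. Normal forms are constructed in Section \ref{sec-normal} and applied to automorphisms and moduli in Section \ref{sec-moduli}. Appendix \ref{app-est} proves the two estimates used for rigidity, and Appendix \ref{app-opt} proves optimality.

\section{Preliminaries}\label{sec-pre}

\subsection{Valuations and compactifications}
Let $k$ be an algebraically closed field, $X=\aff^2_k$, and $K=k(X)$. Whenever we speak of analytic compactifications, $k=\cc$. A \emph{system of coordinates} is a pair of generators of $k[X]$, and a \emph{coordinate} is a member of such a pair.

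A \emph{valuation} $v$ is always the order of vanishing along a curve on a smooth surface birational to $X$. For a rational $2$-form $\eta$ we write $v(\eta)$ for its order along that curve. The \emph{log discrepancy} $A(v)=1+v(dx\wedge dy)$ does not depend on the coordinates. We say that $v$ is \emph{at infinity} if it is negative on some polynomial; then $-v$ is a divisorial semidegree in the language of \cite{M2}. If a smooth surface $S$ contains $X$ as an open subset, then $S\setminus X$ is a union of curves, since $X$ is affine. We identify these \emph{curves at infinity} with their valuations.

By \cite{Kod,Mor}, a resolution of a compactification $\bar X$ is a projective rational surface, and it induces on $X$ the algebraic structure of $\aff^2$. So the smooth locus $S$ of $\bar X$ is algebraic, as are the planes in $\bar X$ and the restrictions to $S$ of its automorphisms. Cylinders of $\bar X$ are cylinders of $S$. The pair $(\bar X,X)$ is determined by its valuations at infinity. By Grauert's criterion \cite{Gr}, distinct valuations $v_1,\dots,v_r$ at infinity come from a compactification if and only if, on a smooth completion of $X$ that carries all of them, the other curves at infinity have negative definite intersection matrix. We then call $(v_1,\dots,v_r)$ \emph{admissible}.

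We use a standard consequence of the Jung--van der Kulk theorem (see \cite{vdE}). Let $g$ be a coordinate, $d=\deg_x g$ and $e=\deg_y g$. If $de=0$, then $g$ has degree one. Otherwise $g$ contains $x^d$ and $y^e$, all its monomials $x^iy^j$ satisfy $i/d+j/e\le1$, and one of $d,e$ divides the other. This gives the next lemma, because in both of its cases one monomial of $g$ has a larger pole than all the others.

\begin{lemma}\label{triangle}
Let $\nu$ be a valuation or the order along a branch of a curve, with $\nu(x)<0$.
\begin{enumerate}
\item If $\nu(y)\ge0$ and $d>0$, then $\nu(g)=d\nu(x)$.
\item If $\nu(y)<0$ and neither of $\nu(x),\nu(y)$ divides the other, then $\nu(g)=\min\{d\nu(x),e\nu(y)\}$. \qed
\end{enumerate}
\end{lemma}

\subsection{Valuations on a torus}\label{sec-torus}
The following lemma is the simplest case of inversion of adjunction.

\begin{lemma}\label{local}
Let $E$ be a smooth curve through a point $p$ of a smooth surface, and let $v$ be centered at $p$. Put $a_E(v)=1+v(\eta)$, where $\eta$ is a $2$-form whose divisor near $p$ is $-E$. If $g$ is regular at $p$ and does not vanish identically on $E$, then
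\[
v(g)\le (g\cdot E)_p\,a_E(v).
\]
In particular $a_E(v)\ge1$.
\end{lemma}

\begin{proof}
We use induction on the number of blow-ups needed to extract $v$. Blow up $p$. Let $E_1$ be the exceptional curve, $E'$ the strict transform of $E$, and $m\le(g\cdot E)_p$ the multiplicity of $g$ at $p$. The form $\eta$ has order $0$ along $E_1$. If $v=\ord_{E_1}$, then $a_E(v)=1$ and $v(g)=m$. If $v$ is centered at $E'\cap E_1$, apply the induction hypothesis to $E'$ and the pull-back of $g$. At any other point of $E_1=\{z=0\}$, write $g=z^mg'$. The curve $g'=0$ meets $E_1$ with multiplicity at most $m$, so $v(g)\le m(v(z)+a_{E_1}(v))=m\,a_E(v)$.
\end{proof}

Let $T=(s,t)$ be a pair of generators of the field $K$. We also write $T$ for the torus $\Spec k[s^{\pm1},t^{\pm1}]$, and put
\[
\eta_T=\frac{ds\wedge dt}{st},\qquad A_T(v)=1+v(\eta_T).
\]
If $v(s)=v(t)=0$, then $v$ is centered on $T$ and $A_T(v)\ge1$. Otherwise write
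\[
(v(s),v(t))=N(a,b),\qquad N\ge1,\quad \gcd(a,b)=1,
\]
and let $w$ be the monomial valuation with $w(s)=a$ and $w(t)=b$. Choose generators $z,u$ of the group of monomials with $w(z)=1$ and $w(u)=0$. Then $w$ is the order along the curve $O=\{z=0\}$ in $T\cup O=\Spec k[z,u^{\pm1}]$, and $\eta_T=\pm\eta_{(z,u)}$. We keep this notation whenever $v$ and $T$ are given.

Either $v=w$ and $A_T(v)=0$, or $v$ is centered at a point $p=\{u=c\}$ of $O$ and $A_T(v)=a_O(v)\ge1$. By Lemma \ref{local}, every Laurent polynomial $f\ne0$ satisfies
\begin{equation}\label{basic}
v(f)\le Nw(f)+\mu\,A_T(v).
\end{equation}
Here $\mu$ is the multiplicity of $u-c$ in the $w$-initial form of $f$, and $\mu=0$ if $v=w$. If $f$ is a polynomial in $s$, then $\mu|b|$ is at most the degree in $s$ of that initial form. Finally, $A_T(v)=A_{(z,u-c)}(v)+v(u-c)$ when $v\neq w$. So in this case $A_T(v)=1$ exactly when $v$ is monomial in $(z,u-c)$ with weights $(N,1)$.

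\subsection{The toric defect}

\begin{defn}
A \emph{chart} is a pair $T=(x-P(y),y)$, where $(x,y)$ is a system of coordinates and $P\in k[y,y^{-1}]$. Its torus is an open subset of $X$, and
\[
A_T(v)=A(v)-v(x-P)-v(y).
\]
The \emph{toric defect} $\tau(v)$ is the minimum of $A_T(v)$ over all charts. A chart attaining it is \emph{minimal} for $v$. We call $v$ \emph{almost toric} if $\tau(v)\le1$.
\end{defn}

For $c\in k$ put $y_c=t_c=y-c$, and put $y_\infty=y$, $t_\infty=1/y$. We say that $v$ \emph{lies over} $c\in\pp^1$ if $v(t_c)>0$. A valuation that lies over no point is trivial on $k(y)$. It is therefore either $-\deg_x$, which has defect $0$, or the order along a curve of $X$.

\begin{lemma}\label{adapted}
Let $v$ lie over $c$, and let $T=(x-P,y_c)$ be a chart. If $|b|=1$ and $v\ne w$, then adding to $P$ a suitable term $\theta y_c^j$ of value $v(x-P)$ decreases $A_T(v)$. Hence, after finitely many such steps, either $v=w$ or $|b|\ge2$.
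\end{lemma}

\begin{proof}
We can take $u=(x-P)/y_c^{j}$ with $j=ab$. If $\theta$ is its value at $p$, then $v(x-P-\theta y_c^j)>v(x-P)$. The process stops because $A_T(v)\ge0$.
\end{proof}

\section{Almost toric valuations}\label{sec-toric}

Absorbing the polynomial part of $P$ into $x$, we may assume that a chart is \emph{reduced}, meaning that $P\in y^{-1}k[y^{-1}]$.

\begin{prop}\label{minimal}
Let $v$ be a valuation at infinity and $T=(x-P,y)$ a reduced chart with $v\ne w$. Then $T$ is minimal for $v$ if and only if $|w(x)|\ge2$ and $|w(y)|\ge2$.
\end{prop}

\begin{proof}
First suppose that $|b|\ge2$. Then $w(P)$ is a nonzero multiple of $b$ (or $P=0$), whereas $a$ is not a multiple of $b$. Hence
\begin{equation}\label{unit}
w(x)=\min\{a,w(P)\},\quad\text{and $x/z^{w(x)}$ and $y/z^{w(y)}$ are units along $O$.}
\end{equation}

Assume that $T$ is minimal. If $b=0$, then $v(y-c)>0$ for some $c\in k^*$ and $v(x-P)=v(x)<0$, so the chart $(x,y-c)$ does better. Lemma \ref{adapted} excludes $|b|=1$. So $|b|\ge2$. If $|w(x)|\le1$, then \eqref{unit} gives $w(x)=a=\pm1$ and $v(x)=v(x-P)$. The chart $(y,x)$ is then minimal too, contrary to Lemma \ref{adapted}.

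Conversely, assume that $|w(x)|,|w(y)|\ge2$, and let $T'=(x'-P'(y'),y')$ be any chart. We claim that neither $\{y'=0\}$ nor $\{x'=P'(y')\}$ has a branch $\gamma$ through $p$. By \eqref{unit}, such a branch has $(\ord_\gamma x,\ord_\gamma y)=j(w(x),w(y))$ with $j\ge1$, and one of these orders is negative since $v$ is at infinity. There is a system of coordinates $(x'',y'')$ such that $y''$ tends to $0$ along $\gamma$, and
\begin{equation}\label{simple}
\ord_\gamma x''=-1\quad\text{or}\quad\ord_\gamma y''=1.
\end{equation}
Indeed, take $(x',y')$ if $y'$ tends to $0$. Otherwise take $(y',x'-P'_+(y'))$, where $P'_+$ is the polynomial part of $P'$.

If $w(x),w(y)<0$, then $(w(x),w(y))=(a,b)$, and Lemma \ref{triangle}(2) shows that $y''$ has a pole along $\gamma$. This is a contradiction. If $w(x)<0<w(y)$, then Lemma \ref{triangle}(1) shows that $y''$ is a multiple of $y$. So $x''$ is a multiple of $x$ plus a polynomial in $y$, which contradicts \eqref{simple}. The case $w(y)<0<w(x)$ is symmetric. This proves the claim.

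Thus near $p$ the divisors of $x'-P'$ and $y'$ are multiples of $O$, and $v=Nw$ on these two functions. Therefore $A_{T'}(v)-A_T(v)=NA_{T'}(w)\ge0$.
\end{proof}

\begin{example}\label{key}
Let $k=\cc$, and let $-v$ have key sequence $(\omega_0,\dots,\omega_{n+1})$ in the normal form of \cite{M2}, with $\omega_1>0$. If $n=0$, then $\tau(v)=0$. Otherwise $(x,y)$ is a minimal chart, and the formula for $A(v)$ in \cite[Theorem 7.2]{M2} gives
\[
\tau(v)=A(v)+\omega_0+\omega_1=\sum_{i=1}^n(\alpha_i\omega_i-\omega_{i+1}),\qquad
\alpha_i=\frac{\gcd(\omega_0,\dots,\omega_{i-1})}{\gcd(\omega_0,\dots,\omega_i)}.
\]
Every summand is positive. So $v$ is almost toric only for $n=0$, or for $n=1$ and $\omega_2=\alpha_1\omega_1-1$. The key sequence $(3,2,4)$ has defect $2$.
\end{example}

\begin{lemma}\label{cylinder}
Let $v$ be an almost toric valuation at infinity and $T$ a reduced minimal chart. There are generators $s,t$ of $K$ with $\eta_{(s,t)}=\pm\eta_T$ such that $W=\Spec k[s,t^{\pm1}]$ is the disjoint union of an open subset of $X$ and an irreducible curve $C$. This curve dominates the $t$-line, and $\ord_C=v$.
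\end{lemma}

\begin{proof}
If $\tau(v)=0$, take $(s,t)=(z,u)$ and $C=O$. Let $\tau(v)=1$, so that $|b|\ge2$. Put $s_0=x-P$, and let $\epsilon$ be the sign of $b$. We take for $u$ the constant multiple of $s_0^{|b|}y^{-\epsilon a}$ that equals $1$ at $p$. For a monomial $\chi$ in $s_0,y$ put
\[
\chi'=\chi\,(1-u)^{-Nw(\chi)},
\]
and let $s=s_0'$ and $t=y'$. Since $u'=u$, we have $u\in k[s,t^{\pm1}]$, and
\[
k[s,t^{\pm1},(1-u)^{-1}]=k[x,y^{\pm1},(1-u)^{-1}].
\]
The curve $C=\{u=1\}$ in $W$ is reduced and irreducible. It dominates the $t$-line and lies in $\{s\ne0\}$. Since $z=z'(1-u)^N$, it is mapped to $p$, and $\ord_C$ is monomial in $(z,1-u)$ with weights $(N,1)$. So $\ord_C=v$. Finally, $\eta_{(z',u)}=\eta_{(z,u)}$.
\end{proof}

\section{Rigidity of the plane}\label{sec-rigid}

\subsection{The criterion and its consequences}

\begin{thm}\label{rigid}
Let $S$ be a smooth surface over $k$ containing $X$ as an open subset, for instance the smooth locus of a compactification.
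\begin{enumerate}
\item A cylinder of $S$ that meets no almost toric curve at infinity is of the form $\{g(y)\ne0\}\subseteq X$, for a coordinate $y$ and a polynomial $g$.
\item Every almost toric curve at infinity meets a cylinder of $S$.
\end{enumerate}
Hence all cylinders of $S$ lie in $X$ if and only if no curve at infinity is almost toric. In that case $X$ is the only open subset of $S$ isomorphic to $\aff^2$.
\end{thm}

The next theorem, proved in Appendix \ref{app-opt}, shows that no valuation can be removed from the list of exceptions in the last statement.

\begin{thm}\label{optimal}
Let $v$ be an almost toric valuation at infinity. There is a compactification of $\cc^2$ that contains a second plane and has $v$ as its only almost toric curve at infinity.
\end{thm}

For $k=\cc$ the following corollary is \cite[Proposition 5.1(1)]{M2}.

\begin{cor}\label{primitive}
Let $\bar X$ be a normal completion of $X$ over $k$, or an analytic compactification, with one curve at infinity. If $\bar X$ contains a second plane $U$, then $\bar X\cong\pp^2(1,1,q)$ for some $q\ge1$.
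\end{cor}

\begin{proof}
Let $v$ be the curve at infinity and $S$ the smooth locus. Then $v$ is negative on all non-constant polynomials. The group $\Pic S\cong\zz$ is freely generated by $S\setminus X$, and also by the components of $S\setminus U$. So $S\setminus U$ is the closure of an irreducible curve $\{g=0\}\subset X$ with $v(g)=-1$.

By Theorem \ref{rigid}, $v$ is almost toric. In a reduced minimal chart we have $v(P)>0>v(x)$, so we may take $P=0$. Let $D=-w(g)$. If $\tau(v)=1$, then $a,b\le-2$ by Proposition \ref{minimal}. So $D\ge2$ and $\mu\le D/(ab)\le D/6$, and \eqref{basic} gives $1\ge ND-\mu\ge5/3$, which is absurd. Hence $-v$ is a weighted degree, and $v(g)=-1$ forces one of its weights to be $1$.
\end{proof}

\subsection{Two estimates}
In this subsection and in Appendix \ref{app-est}, $f$ is a polynomial in $x,y$ with coefficients in $k[\lambda]$, where $\lambda$ is an indeterminate. Coordinates and valuations are defined over $k$. We define $v(f)$ by specializing $\lambda$ to a general constant, so that \eqref{basic} remains valid. Write
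\[
f=\ell(y)x^n+(\text{terms of lower degree in }x),\qquad M=\deg_y\ell,
\]
and assume that $n\ge1$.

\begin{lemma}\label{ruled}
If $v$ lies over $c$, then
\[
A(v)-\frac{v(f)}n\ \ge\ \frac{\tau(v)}2+v(y_c)-\frac{v(\ell)}n .
\]
\end{lemma}

\begin{prop}\label{estimate}
Assume that $n$ is the least value of $\deg_xf$ over all systems of coordinates, and that $M<n$. Then there is $\kappa\in[n/2,n]$ such that every valuation $v$ at infinity satisfies
\[
A(v)-\frac{v(f)}\kappa\ \ge\ \min\Big\{1,\frac{\tau(v)}2\Big\}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{rigid}}
For assertion (2), take $W$ from Lemma \ref{cylinder}. The birational map $W\dashrightarrow S$ is a local isomorphism at the generic point of every curve of $W$. So it is an open embedding outside a finite set. Removing the fibres of $t$ through this set leaves a cylinder that meets the given curve.

Now let $U\cong\aff^1\times Z$ be a cylinder that meets no almost toric curve at infinity. Since $S$ is rational, $Z$ is open in $\pp^1$. Embed $U$ in $\pp^1\times\pp^1$, with second projection $h$ and general fibre $\Lambda$. Write $h=f_0/f_1$ with coprime $f_0,f_1\in k[X]$, and put $f=f_0-\lambda f_1$. For a general value of $\lambda$, the curve $f=0$ is reduced and is the closure in $X$ of an open part of a general fibre. Choose coordinates that minimize $n=\deg_xf$. We will show that $n=0$, so assume that $n\ge1$.

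\smallskip
\emph{Step 1: intersection numbers.}
Call a curve of $\pp^1\times\pp^1$ horizontal if it is not a fibre of $h$. The horizontal curves that do not meet $X\cap U$ are the section $L=\{\infty\}\times\pp^1$ and the closures of some curves at infinity of $S$. Let $v_0=\ord_L$, and let $v_1,\dots,v_l$ be the valuations of the others. Thus $\tau(v_i)\ge2$ for $i\ge1$. Let $d_i$ be the intersection number of the $i$-th curve with $\Lambda$, so that $d_0=1$, and put $A_i=A(v_i)$.

Along the remaining horizontal curves, $dx\wedge dy$ has order $0$ and polynomials are regular. The polynomial $f_1$ does not vanish along any of them, since $h$ would have a pole there. Moreover $v_i(f)=v_i(f_1)$, because $h$ is non-constant on horizontal curves. Intersecting divisors with $\Lambda$ therefore gives
\begin{equation}\label{degrees}
\sum_{i\ge0}d_i(A_i-1)=-2,\qquad \sum_{i\ge0}d_iv_i(f)=0,\qquad \sum_{i\ge0}d_iv_i(g)\le0\quad(0\ne g\in k[X]).
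\end{equation}
Hence, for every $\kappa>0$,
\begin{equation}\label{identity}
\Big(A_0-\frac{v_0(f)}\kappa\Big)+\sum_{i\ge1}d_i\Big(A_i-1-\frac{v_i(f)}\kappa\Big)=-1 .
\end{equation}
Note also that $y$ has degree $n$ on $\Lambda$, and that for $i\geq1$ the valuation $v_i$ lies over a point of $\pp^1$. If $v_0$ is the order along a curve of $X$, then $A_0=1$, and $v_0(f)=0$ because $f_0,f_1$ are coprime.

\smallskip
\emph{Step 2: the case $M\ge n$.}
Put $\sigma=1/n-1/M\ge0$. If $v_i$ lies over $c$, then $v_i(\ell)\le Mv_i(y_c)$, with equality for $c=\infty$. So Lemma \ref{ruled} gives
\[
A_i-\frac{v_i(f)}n+\sigma v_i(\ell)\ \ge\ \frac{\tau(v_i)}2 .
\]
The left side is thus at least $1$ for $i\ge1$. It is non-negative for $i=0$ even if $v_0$ lies over no point: it equals $0$ for $v_0=-\deg_x$, and $1$ for a curve of $X$. Now \eqref{identity} with $\kappa=n$ gives $-1+\sigma\sum_{i\ge0}d_iv_i(\ell)\ge0$. This contradicts \eqref{degrees}.

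\smallskip
\emph{Step 3: the case $M<n$.}
Take $\kappa$ from Proposition \ref{estimate}. The summands with $i\ge1$ in \eqref{identity} are non-negative, so $A_0<v_0(f)/\kappa$. Hence $v_0$ is neither at infinity nor a curve of $X$. It is centered at a point $q\in X$. Put $\alpha=A_0+1$ and $\beta=v_0(f)$. Then \eqref{identity} gives
\begin{equation}\label{low1}
\beta\ge\kappa\alpha\ge n\alpha/2 .
\end{equation}
Since $M<n$, Lemma \ref{ruled} gives $A_i-1-v_i(f)/n\ge\min\{0,v_i(y)\}$ for $i\ge1$. Multiply by $d_i$ and add. The poles of $y$ on $\Lambda$ have total order $n$, so by \eqref{degrees} we get $-\alpha+\beta/n\ge-n$. That is,
\begin{equation}\label{low2}
\beta\ge n(\alpha-n).
\end{equation}

Let $m$ be the least value of $v_0$ on the maximal ideal of $q$. It is attained on the equation of a line $E$ through $q$, and $m\le v_0(y-y(q))\le n$. A general fibre of $U$ does not contain $q$. So the general curve $f=0$ has just one branch at $q$, which corresponds to the point $\Lambda\cap L$. Hence $(f\cdot E)_q=m$. As $a_E(v_0)=A_0-m$, Lemma \ref{local} gives
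\[
\beta\le m(A_0-m)<m(\alpha-m).
\]
If $\alpha\le2n$, the right side is at most $\alpha^2/4\le n\alpha/2$, contrary to \eqref{low1}. If $\alpha\ge2n$, it is at most $n(\alpha-n)$, contrary to \eqref{low2}.

\smallskip
\emph{Step 4: conclusion.}
We have shown that $n=0$, so $h\in k(y)$. Since $k(h)$ is algebraically closed in $K$, it equals $k(y)$. Suppose that a curve at infinity $v$ meets $U$. If it is horizontal, then $v$ is trivial on $k(y)$, so $v=-\deg_x$. If it is a fibre, then $v(t_c)=1$ for some $c$, and Lemma \ref{adapted} ends with $v=w$. In both cases $\tau(v)=0$, contrary to our assumption. Hence $U\subseteq X$. Each fibre of $U$ is a copy of $\aff^1$ inside a line $y=c$, so it is the whole line. This proves assertion (1).

Finally, a plane is a cylinder without non-constant units. So a plane of the form $\{g(y)\ne0\}$ equals $X$. \qed

\section{Normal forms}\label{sec-normal}

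In this section and the next, $k=\cc$. Fix an admissible tuple $(v_1,\dots,v_r)$ whose compactification is not $\pp^2$. Almost toric curves are allowed.

\subsection{The distinguished coordinate}
Put $p_i(g)=\max\{0,-v_i(g)\}$. A coordinate $y$ is \emph{distinguished} if $(p_1(y),\dots,p_r(y))$ is lexicographically least among all coordinates.

\begin{lemma}\label{distinguished}
The distinguished coordinate is unique up to $y\mapsto\mu y+\nu$.
\end{lemma}

\begin{proof}
Let $y$ minimize $p_1$, and let $x$ minimize $p_1$ among the coordinates that complete $y$ to a system. Let $g$ be a coordinate with $\deg_xg>0$. If $p_1(y)=0$, then $p_1(g)>0$ by Lemma \ref{triangle}(1). Otherwise, by Lemma \ref{adapted}, either $v_1$ is monomial in $(x,y)$ or its weights satisfy $|a|>|b|\ge2$. In both cases $p_1(g)\ge p_1(x)$, by Lemma \ref{triangle}(2) in the second. This proves the lemma unless $p_1(x)=p_1(y)$, that is, unless $-v_1$ is the ordinary degree.

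In that case the minimizers of $p_1$ are the polynomials of degree one. Moreover $r\ge2$, and $v_2$ is centered at a point of the line at infinity. The minimum of $p_2$ among these polynomials is attained exactly by the equations of the lines through that point.
\end{proof}

\subsection{Definition and basic properties of normal forms}
Fix a system $(x,y)$. Each $v_i\ne-\deg_x$ lies over a point $c_i\in\pp^1$ and is given by a generic Puiseux series
\[
x=\phi_i(t)+\xi\,t^{\rho_i},\qquad t=t_{c_i}.
\]
Here $\rho_i$ is rational, and $\phi_i$ is a finite sum of terms with rational exponents less than $\rho_i$, unique up to conjugacy (\cite[Chapter 4]{FJ}, \cite[Proposition 2.4]{M2}). The list of the triples $(c_i,\phi_i,\rho_i)$, together with the index of $-\deg_x$ if it occurs, is the \emph{datum} of the tuple. Since $y$ has a pole on $\bar X$, some $c_i$ equals $\infty$.

For each $c$ among the $c_i$, let $i(c)$ be the first index over $c$ for which $\rho_i$ is largest. Let $V$ be the space of $P\in\cc[y]$ with $-\deg P\ge\rho_{i(\infty)}$. List the pairs $(c,j)$ with $c\ne\infty$, $j\in\zz$ and $0\le j<\rho_{i(c)}$, ordered first by $i(c)$ and then by $j$. The first $\dim V$ pairs, or all of them if there are fewer, are called \emph{initial}. A nonzero term $\theta t^\chi$ of $\phi_i$ is \emph{active} if $\chi\ne0$ and $\chi+1<\rho_i$.

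\begin{defn}
The system $(x,y)$ and its datum are \emph{normal} if the following hold.
\begin{enumerate}
\item[(N1)] The coordinate $y$ is distinguished.
\item[(N2)] The series $\phi_{i(\infty)}$ has no term $t^j$ with $j\in\zz_{\le0}$.
\item[(N3)] If some $c_i$ is finite, then the first finite $c_i$ is $0$, and $\phi_{i(c)}$ has no term $t^j$ for any initial pair $(c,j)$.
\item[(N4)] If all $c_i$ are $\infty$ and there are active terms, take the one with least exponent $\chi$, and then least index $i$. Then $\phi_i$ has no term $t^{\chi+1}$.
\end{enumerate}
\end{defn}

The change $(x,y)\mapsto(\lambda x,\mu y)$, for $(\lambda,\mu)\in(\cc^*)^2$, acts on data as follows. It replaces $c_i$ by $\mu c_i$, and a term $\theta t^\chi$ of $\phi_i$ by
\begin{equation}\label{action}
\lambda\mu^{-\chi}\theta\,t^\chi\quad(c_i\ne\infty),\qquad\quad \lambda\mu^{\chi}\theta\,t^\chi\quad(c_i=\infty).
\end{equation}
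This is well defined up to conjugacy, and it preserves normality.

Given a normal datum, let $\mathcal U$ be the group of maps
\[
(x,y)\mapsto(x+P(y),\,y+\nu),\qquad P\in\cc[y],\quad \ord_{t_{c_i}}P\ge\rho_i\ \text{ for all } i.
\]
Here $\nu\in\cc$ is arbitrary if all $c_i$ are $\infty$ and there is no active term, and $\nu=0$ otherwise.

\begin{thm}\label{normal}
Normal systems of coordinates exist. The group $\mathcal U$ preserves every $v_i$. Any two normal systems differ by an element of $\mathcal U$ followed by an element of $(\cc^*)^2$.
\end{thm}

\begin{proof}
By Lemma \ref{distinguished}, two systems satisfying (N1) differ by a map $(x+P(y),y+\nu)$ followed by a scaling. So it suffices to show that the maps of the first kind can achieve (N2)--(N4), and that those among them which keep a normal datum normal are the elements of $\mathcal U$ and fix the datum.

Adding $P$ to $x$ adds to $\phi_i$ the terms of $P$ of order less than $\rho_i$ in $t_{c_i}$. Thus (N2) can be achieved, and it determines $P$ modulo $V$.

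Suppose that some $c_i$ is finite. Then (N3) determines $\nu$. The space $V$ consists of all polynomials of degree less than $\dim V$. By Hermite interpolation, the Taylor coefficients indexed by the initial pairs can be prescribed freely on $V$. So (N3) can be achieved. If these coefficients of $P\in V$ vanish, then either $P=0$ or all pairs are initial. In both cases $\ord_{t_{c_i}}P\ge\rho_i$ for all $i$, and $P$ does not change the datum.

Suppose that all $c_i$ are $\infty$. Then $V$ does not change the datum. Translating $y$ by $\nu$ replaces $t^\chi$ by $t^\chi(1-\nu t)^{-\chi}$, and this preserves (N2). If there is no active term, the datum is unchanged. Otherwise let $\theta t^\chi$ be the term selected in (N4). Terms of exponent at most $\chi$ are unchanged in all the series, so the selection is unchanged. The coefficient of $t^{\chi+1}$ in $\phi_i$ increases by $\chi\theta\nu$. Hence exactly one $\nu$ achieves (N4).
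\end{proof}

\section{Automorphisms and moduli}\label{sec-moduli}

Let $\mathcal N_r$ be the set of normal data of admissible $r$-tuples, and write $\Aut(\bar X,X)$ for the group of automorphisms of $\bar X$ that preserve $X$.

\begin{thm}\label{moduli}
Consider compactifications $\bar X\not\cong\pp^2$ with $r$ numbered curves at infinity.
\begin{enumerate}
\item The isomorphism classes of pairs $(\bar X,X)$ are in bijection with $\mathcal N_r/(\cc^*)^2$, for the action \eqref{action}.
\item The subgroup of $\Aut(\bar X,X)$ that preserves each curve at infinity is $\mathcal U\rtimes D$, where $D\subseteq(\cc^*)^2$ is the stabilizer of the normal datum. A permutation of the curves is induced by an element of $\Aut(\bar X,X)$ if and only if the renumbered tuple gives the same point of $\mathcal N_r/(\cc^*)^2$.
\item If no curve at infinity is almost toric, then $\Aut(\bar X)=\Aut(\bar X,X)$, and the isomorphism class of the surface $\bar X$ determines that of the pair up to renumbering.
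\end{enumerate}
\end{thm}

\begin{proof}
Isomorphisms of numbered pairs are the same as polynomial automorphisms of $X$ that carry one tuple of valuations to the other. They carry normal systems to normal systems with the same datum. So (1) and (2) follow from Theorem \ref{normal}. Assertion (3) follows from Theorem \ref{rigid}.
\end{proof}

\begin{example}
Let $v_i$ be given by $x=\theta_iy^{3/2}+\xi y^{1/2}$, where $\theta_1^2,\dots,\theta_r^2$ are distinct and nonzero. Each $v_i$ has key sequence $(3,2,4)$. It is therefore primitive \cite[Theorem 3.2]{M2}, so the tuple is admissible. All defects equal $2$, and the datum is normal. Hence these surfaces have a unique plane, and with numbered curves at infinity their moduli space is $M_{0,r+2}$. The group $\mathcal U$ consists of all translations, and $D=\{\lambda^2=\mu^3\}$.
\end{example}

The last theorem extends the finiteness statement for non-algebraic surfaces in \cite[Corollary 5.3]{M2}. The exponential sequence is used as in \cite{Br}.

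\begin{thm}\label{finite}
If $\bar X$ is not projective, then $\Aut(\bar X,X)$ is finite. If moreover no curve at infinity is almost toric, then $\Aut(\bar X)$ is finite.
\end{thm}

\begin{proof}
Suppose that $\Aut(\bar X,X)$ is infinite. By Theorem \ref{moduli} it contains a group $H\cong\mathbb G_a$ or $\mathbb G_m$ of triangular maps preserving each $v_i$. This group acts on a Hirzebruch surface, and on the surface $Y$ obtained from it by blowing up the successive centers of the $v_i$. The action descends along the contraction $\pi\colon Y\to\bar X$.

Let $\partial$ be the vector field of $H$, and let $\eta\in H^0(\bar X,K_{\bar X})$ be invariant. The contraction $\iota_\partial\eta$ is a closed form, so on $X$ it equals $dg$ for a polynomial $g$. It is regular along the curves at infinity. Hence $g$ has no poles on $\bar X$, so $g$ is constant and $\eta=0$.

For $H=\mathbb G_a$ it follows that $H^0(\bar X,K_{\bar X})=0$. For $H=\mathbb G_m$ this representation is semisimple. In both cases Serre duality shows that $H^2(\bar X,\mathcal O)$ has no nonzero invariants. Since $H$ acts trivially on $H^2(\bar X,\zz)$, the map $H^2(\bar X,\zz)\to H^2(\bar X,\mathcal O)$ is zero.

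Now $H^2(\bar X,\zz)=H^2(\bar X\setminus X,\zz)=\zz^r$. So there are line bundles on $\bar X$ with arbitrary degrees on the curves at infinity. A class in $\Pic Y$ is determined by its degrees on the components of $Y\setminus X$. Hence every divisor on $\bar X$ is $\mathbb Q$-Cartier. The push-forward of an ample divisor on $Y$ has positive square and positive degree on every curve. It is ample by the Nakai--Moishezon criterion, so $\bar X$ is projective. The second statement follows from Theorem \ref{moduli}(3).
\end{proof}

\appendix

\section{Proofs of the two estimates}\label{app-est}

\begin{proof}[Proof of Lemma \ref{ruled}]
By Lemma \ref{adapted}, choose a chart $T=(s,y_c)$, with $s=x-P$, for which $v=w$ or $|b|\ge2$. As a polynomial in $s$, $f$ has degree $n$ and leading coefficient $\ell$. So $Nw(f)\le v(\ell)+nv(s)$ and $\mu\le n/2$. By \eqref{basic},
\[
v(f)\le v(\ell)+nv(s)+\tfrac n2A_T(v).
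\]
Substitute this and $A(v)=A_T(v)+v(s)+v(y_c)$ into the left side of the inequality.
\end{proof}

For $i,j\ge0$, let $D_{i,j}$ be the weighted degree of $f$ when $x$ has weight $i$ and $y$ has weight $j$. The terms of this weighted degree make up the \emph{$(i,j)$-leading form}.

\begin{lemma}\label{smallroot}
Let $v(y)<0$ and $v(x/y^i-c)>0$, where $i\ge0$ is an integer and $c\in k$. Suppose that $x-cy^i$ has multiplicity $m\le\kappa$ in the $(i,1)$-leading form of $f$, and that $D_{i,1}\ge\kappa(i+1)$, where $\kappa>0$. Then $A(v)-v(f)/\kappa\ge\tau(v)/2$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{adapted}, starting from $P=cy^i$. We get a chart $T=(x-P,y)$ with $v=w$ or $|b|\ge2$, in which $P-cy^i$ has degree less than $i$. Put $s=(x-P)/y^i$ and $t=1/y$, so that $v(s),v(t)>0$. Then $G=t^{D_{i,1}}f$ is a polynomial in $s$ and $t$, and $G(s,0)$ has order $m$ at $s=0$. Hence $Nw(G)\le mv(s)$, and the initial form of $G$ has degree at most $m$ in $s$. By \eqref{basic},
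\[
v(G)\le m\big(v(s)+\tfrac12A_T(v)\big)\le\kappa\big(v(s)+\tfrac12A_T(v)\big).
\]
Since $A(v)=A_T(v)+v(s)+(i+1)v(y)$ and $v(f)=v(G)+D_{i,1}v(y)$, we obtain
\[
A(v)-\frac{v(f)}\kappa\ge\frac{A_T(v)}2+\Big(\frac{D_{i,1}}\kappa-i-1\Big)|v(y)|\ge\frac{\tau(v)}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}]
Replacing $x$ by $x-P(y)$, with $P\in k[y]$, does not change $n$ or $M$. In this way we can arrange that
\begin{equation}\label{half}
\parbox{.8\textwidth}{for each integer $i\ge1$ and each $c\in k^*$, the factor $x-cy^i$ has multiplicity at most $n/2$ in the $(i,1)$-leading form of $f$.}
\end{equation}
Indeed, this holds for large $i$. Take the largest $i$ for which it fails, and replace $x$ by $x-cy^i$. The leading forms for larger $i$ are unchanged. The $(i,1)$-leading form becomes divisible by a power of $x$ with exponent greater than $n/2$, so it satisfies \eqref{half}. Continue with smaller $i$.

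Let $n'=\deg_yf$, and let $M'$ be the degree in $x$ of the coefficient of $y^{n'}$. Then $M'\le n$, and $n\le n'$ by minimality. Put
\[
\kappa=\max\{n/2,\,M,\,M'\}\le n .
\]
We claim that, for integers $i,j$,
\begin{align}
D_{i,j}&\ge\kappa(i+j)&&\text{if }i,j\ge0,\label{D1}\\
D_{i,j}&\ge\kappa(i+j-1)+n&&\text{if }i,j\ge1\text{ and }i\ne j.\label{D2}
\end{align}
The monomials $x^ny^M$ and $x^{M'}y^{n'}$ occur in $f$. If $\kappa=M$, use $D_{i,j}\ge in+j\kappa$. If $\kappa=M'$, use $D_{i,j}\ge i\kappa+jn$. If $\kappa=n/2$, use $D_{i,j}\ge2\kappa\max\{i,j\}$. In each case both inequalities follow.

A valuation $v$ at infinity falls under one of four cases.

\smallskip
(a) \emph{$v$ is monomial in $(x,y)$ with weights $(-i,-j)$, where $i,j\ge0$.} Then $\tau(v)=0$ and $A(v)=-i-j$, and \eqref{D1} applies.

\smallskip
(b) \emph{$v(y)<0$ and $v(x-c)>0$ for some $c\in k$, or the same with $x$ and $y$ exchanged.} The multiplicity of $x-c$ in the $(0,1)$-leading form is at most $M'$, and that of $y-c$ in the $(1,0)$-leading form is at most $M$. So Lemma \ref{smallroot} applies with $i=0$, by \eqref{D1}.

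\smallskip
(c) \emph{$v$ is not monomial in $(x,y)$, and $v(x)=iv(y)<0$ for an integer $i\ge1$.} Then $v(x/y^i-c)>0$ for some $c\in k^*$. Lemma \ref{smallroot} applies, by \eqref{half} and \eqref{D1}.

\smallskip
(d) \emph{$v$ is not monomial in $(x,y)$, and $(v(x),v(y))=-N(i,j)$ with coprime $i\ge1$ and $j\ge2$.} Use the chart $T=(x,y)$, for which $\mu\le n/2$. Put $\theta=n/\kappa\in[1,2]$. By \eqref{basic} and \eqref{D2},
\begin{align*}
A(v)-\frac{v(f)}\kappa&\ge N\Big(\frac{D_{i,j}}\kappa-i-j\Big)+\Big(1-\frac\mu\kappa\Big)A_T(v)\\
&\ge(\theta-1)\cdot1+(2-\theta)\cdot\frac{\tau(v)}2 .
\end{align*}
The last expression is a convex combination of $1$ and $\tau(v)/2$.
\end{proof}

\section{Proof of Theorem \ref{optimal}}\label{app-opt}

We first construct a smooth surface $S=X\cup U$, with $U\cong\aff^2$, whose curves at infinity are $v$ and at most one other curve, of defect $2$. If $v=-\deg_x$ in some coordinates, take $S=\pp^1\times\aff^1$ and $U=\Spec k[1/x,y]$. We exclude this case in Steps 1--3.

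\smallskip
\emph{Step 1: choice of chart.}
Let $T=(s_0,y)$, with $s_0=x-P$, be a reduced minimal chart. Then $b\ne0$. If $\tau(v)=0$ and $a\le w(P)$, replace $P$ by $0$. If $\tau(v)=1$ and $a,b<0$, replace $P$ by $1/y$. Neither change affects $v(s_0)$, so $T$ remains minimal. Now $a\ne w(P)$, so $x/z^{w(x)}$ and $y/z^{w(y)}$ are units along $O$. Also $w(x)\ne0$, since otherwise $v=-\deg_y$. Take $s,t,W,C$ from the proof of Lemma \ref{cylinder}. As $C$ is mapped into $O$, one of $1/x,1/y$ is regular and vanishes at every point of $C$.

\smallskip
\emph{Step 2: an auxiliary monomial valuation.}
Let $j$ be a large integer. Let $e$ be the monomial valuation in $(s,t)$ with $e(t)=1$, and with $e(s)=j$ if $\tau(v)=0$ and $e(s)=-j$ if $\tau(v)=1$. It is also monomial for $T$, because $\eta_{(s,t)}=\pm\eta_T$. We claim that $|e(x)|,|e(y)|\ge2$, and that one of $e(x),e(y)$ is negative.

If $\tau(v)=0$, then $e(x)-jw(x)$ and $e(y)-jw(y)$ are bounded as $j\to\infty$, and the claim follows. If $\tau(v)=1$, then $e(u)=-j|b|-\epsilon a<0$, and
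\[
e(s_0)=-j+Na\,e(u),\qquad e(y)=1+Nb\,e(u).
\]
These numbers are large in absolute value, and their signs are opposite to those of $a$ and $b$. They are coprime, so $e(s_0)\neq e(P)$ and $e(x)=\min\{e(s_0),e(P)\}$. Thus $|e(x)|$ is large too. If $b>0$, then $e(y)<0$. If $b<0<a$, then $e(x)\le e(s_0)<0$. If $a,b<0$, then $e(x)=e(1/y)<0$. This proves the claim.

\smallskip
\emph{Step 3: the second plane.}
Put $s_1=s\,t^{-e(s)}$, define $\zeta$ by $s_1=1+t^2\zeta$, and let $U=\Spec k[\zeta,t]$. Then $U$ is the disjoint union of $W$ and the line $E=\{t=0\}$. Each of $s_0,x,y$ is a unit times a power of $t$ along the curve $\{t=0\}$ of $\Spec k[s_1^{\pm1},t]$. (When $\tau(v)=1$, use that $1/u$ vanishes on this curve.) The line $E$ is mapped to a point of it. Hence $\ord_E$ agrees with $e$ on $s_0,x,y$, and one of $1/x,1/y$ is regular and vanishes at every point of $E$. Moreover
\[
A_T(\ord_E)=1+\ord_E\frac{t^2\,d\zeta\wedge dt}{s_1t}=2 .
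\]
By Step 2 and Proposition \ref{minimal}, $\tau(\ord_E)=2$.

Glue $X$ and $U$ along their common open subset $U\setminus(C\cup E)$. No valuation centered on $C\cup E$ has a center on $X$, so the resulting surface $S$ is separated. Its curves at infinity are $C$ and $E$.

\smallskip
\emph{Step 4: compactification.}
Let $Y$ be a smooth projective completion of $S$ such that $B=Y\setminus S$ is a curve. Let $v_*$ be a valuation with key sequence $(3,2,4)$. It has defect $2$ and is primitive \cite[Theorem 3.2]{M2}. So on any smooth completion of $X$ carrying $v_*$, the other curves at infinity form a negative definite configuration.

If $v_*$ is centered on $S$, it can be extracted without changing a neighbourhood of $B$. Then $B$ is negative definite, and we contract it. Otherwise, blow up points of $B$ until $v_*$ is a component of $B$, and contract the other components. In both cases Grauert's criterion gives a compactification that contains $S$, and hence the two planes $X$ and $U$. Its only almost toric curve at infinity is $v$. \qed

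\end{document}
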